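\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,xspace,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mypara}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\PlP}{$\mathcal P$\xspace}
\newcommand{\PlQ}{$\mathcal Q$\xspace}
\newcommand{\etal}{\emph{et al.}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\Ladder}{\textsc{Ladder}\xspace}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\loss}{loss}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the Complexity of the One-Round Discrete\\ Voronoi Game on a Line}
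\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a multiset of $n$ voters on the real line and two integers $k,\ell\geq1$. In the one-round discrete Voronoi game, player \PlP places $k$ points, player \PlQ answers with $\ell$ points, and each voter goes to the owner of the nearest point, with ties going to \PlP. The task is to compute how many voters \PlP can guarantee himself.

De Berg, Kisfaludi-Bak and Mehr solved this problem in $O(kn^4)$ time, and asked for a simpler and faster algorithm and for a lower bound. We give a short dynamic program that runs in $O(\ell^2n^3/k^2)$ time on sorted input. As one may assume $\ell\leq 2k$, this is always $O(n^3)$. Under the combinatorial clique hypothesis, the exponent is optimal among combinatorial algorithms for every fixed $\ell\geq4$ and every polynomial growth rate of $k$; already $k=6$ and $\ell=4$ need essentially cubic time. For $\ell\leq3$ near-quadratic time suffices. Finally, we show that the cubic barrier does not hold for unrestricted algorithms: using the recent $(\min,+)$-product algorithm of Alman and Vassilevska Williams, we solve the game in $O(n^{3-\delta})$ expected time, for a small absolute constant $\delta>0$ and all $k$ and $\ell$.
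\end{abstract}

\section{Introduction}
Voronoi games model two competitors who open facilities and are paid by the customers nearest to them. In the game of Ahn~\etal~\cite{ahn} the customers are spread over a continuous region and the players take turns. Cheong~\etal~\cite{cheong}, and later Fekete and Meijer~\cite{fekete}, studied the one-round game, in which the first player commits to all his facilities before the second player moves.

\mypara{One-round discrete Voronoi games.}
In the discrete game the customers form a multiset $V$ of $n$ points in $\Reals^d$, called \emph{voters}. Player \PlP chooses a set $P$ of $k$ points, after which player \PlQ chooses a set $Q$ of $\ell$ points. She wins the voters that are strictly closer to $Q$ than to $P$, and he keeps the others. Let $\loss(P)$ be the largest number of voters she can win against $P$. The \emph{value} of the game is
\[
\Gamma_{k,\ell}(V):=n-\min_{|P|=k}\loss(P),
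\]
and \PlP is the winner if $\Gamma_{k,\ell}(V)\geq n/2$. This paper is about computing the value for $d=1$. Voters are always counted with multiplicity.

\mypara{Previous work.}
Banik, Bhattacharya and Das~\cite{banik} solved the game on a line for $k=\ell$, in time exponential in~$k$. De Berg, Kisfaludi-Bak and Mehr~\cite{bkm} gave the first polynomial algorithm, which takes $O(kn^4)$ time for arbitrary $k$ and $\ell$. They also proved $\Sigma_2^P$-hardness for $d\geq2$. For the line they left two questions open: whether there is a simpler and faster algorithm, and whether there is a lower bound.

In location theory the game is known as the absolute $(r,p)$-centroid problem on a path. Spoerhase and Wirth~\cite{sw} proved it NP-hard when multiplicities are written in binary. They solved the variant in which all points must lie on vertices in $O(kn^4)$ time, by $k$-sum optimization. For $\ell=1$, Lazar and Tamir~\cite{lt} obtained $O(kn\log^2n)$ time, which Maharaj~\cite{maharaj} recently reduced to $O(n\log n)$. To our knowledge $O(kn^4)$ has remained the best bound for general $\ell$, and no superlinear polynomial lower bound was known, even conditionally.

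\mypara{Our results.}
We answer both questions. In Section~\ref{sec:cubic} we compute the value and an optimal strategy in $O(\ell^2n^3/k^2)=O(n^3)$ time, which is faster than~\cite{bkm} by a factor $\Omega(kn)$. For polynomially bounded integer coordinates one factor $\ell$ can be replaced by $\log^2n$, and for $\ell\leq3$ the time drops to $O((n^2/k)\log n)$.

Two ideas come from~\cite{bkm}: we guess a threshold for the gains of \PlQ, and we push the last point of \PlP as far right as possible. The difference is that we never check that the guess is correct. We charge each interval for the amount by which its gains exceed the threshold, as is common in $k$-sum optimization~\cite{pa,ot,sw}. This charge is monotone in the interval, so the dynamic program needs to track neither the points of \PlQ nor her ties.

In Section~\ref{sec:subcubic} we reduce the dynamic program to $(\min,+)$-products. With the algorithm of Alman and Vassilevska Williams~\cite{av} this gives $O(n^{3-\delta})$ expected time for arbitrary real input, where $\delta=10^{-8}$. The gain is of theoretical interest only, but it shows that the problem is truly subcubic.

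In Section~\ref{sec:hard} we give evidence that such a gain cannot be obtained by combinatorial means. For every fixed $r\geq2$ we reduce the detection of a $3r$-clique in a graph with $\nu$ vertices to a game with $O(\nu^{r+2})$ voters, $k=6$ and $\ell=4$. More generally, under the combinatorial clique hypothesis the bound $n^3/k^2$ is essentially optimal among combinatorial algorithms for every fixed $\ell\geq4$.

\section{A cubic algorithm for \texorpdfstring{$d=1$}{d=1}}\label{sec:cubic}
Our algorithms only add, subtract and compare coordinates. We assume that the voters $v_1\leq\dots\leq v_n$ are given in sorted order.

\subsection{Notation and basic properties}
We may assume $v_1<v_n$ and $k<n$, since otherwise \PlP keeps all voters. With $2k$ points \PlQ wins every voter that \PlP does not occupy, so we may also assume $\ell\leq2k$. Additional points never hurt \PlP, so we let his points coincide. Put
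\[
L:=v_1-3(v_n-v_1),\qquad R:=v_n+3(v_n-v_1),
\]
and let $v_i:=L$ for $i\leq0$ and $v_i:=R$ for $i>n$. These are not voters. Clearly \PlP need not play outside $[L,R]$. We write $u(x)$ for the number of voters in $(-\infty,x]$.

\mypara{Gains.}
A \emph{window} is a run $v_i,\dots,v_{i+t}$ of voters, and its \emph{width} is $v_{i+t}-v_i$. Let $m(x,y)$ be the number of voters in the open interval $(x,y)$. Let $\alpha(x,y)$ be the largest size of a window in $(x,y)$ of width less than $(y-x)/2$, and let $\beta(x,y):=m(x,y)-\alpha(x,y)$. All three are zero if $y\leq x$. We call $\alpha$ and $\beta$ the \emph{gains} of the interval.

\begin{observation}[\cite{banik,sw}]\label{obs:gains}
We have $\alpha\geq\beta$. If $P=\{p_1,\dots,p_k\}$ and $L=p_0\leq p_1\leq\dots\leq p_{k+1}=R$, then $\loss(P)$ is the sum of the $\ell$ largest gains of the intervals $(p_{j-1},p_j)$.
\end{observation}
\begin{proof}
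Let $x<y$ be consecutive points of $P$. A point $q\in(x,y)$ wins exactly the voters between $(x+q)/2$ and $(q+y)/2$. So one point can win a window in $(x,y)$ if and only if its width is less than $(y-x)/2$. Two points close to $x$ and $y$ win all $m(x,y)$ voters. The midpoint splits these voters into at most two windows of width less than $(y-x)/2$, so $\alpha\geq\beta$. In the two unbounded intervals one point wins everything, and by the choice of $L$ and $R$ we have $\alpha=m$ for $(L,p_1)$ and $(p_k,R)$. Thus the returns in each interval are non-increasing, and \PlQ does best by taking the $\ell$ largest.
\end{proof}

Define $M:=\lfloor n/(k+1)\rfloor\geq1$ and $C:=\min(n,\ell M)$. If \PlP plays $p_j=v_{j(M+1)}$, then every interval holds at most $M$ voters (see also~\cite{maharaj}). Hence the optimal loss is at most $C$.

\subsection{The subproblems for a dynamic program}
For an integer $\tau\geq0$, the \emph{cost} of an interval $(x,y)$ is
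\begin{equation}\label{eq:cost}
\cost_\tau(x,y):=(\alpha-\tau)^++(\beta-\tau)^+=\max\{0,\ \alpha-\tau,\ m-2\tau\},
\end{equation}
where $z^+=\max(z,0)$ and the equality uses $\alpha\geq\beta$. Unlike $\beta$, both $\alpha$ and $m$ are monotone under inclusion of intervals. By~\eqref{eq:cost}, so is the cost. We define
\[
\reach_\tau(x,d):=\max\{y\leq R:\cost_\tau(x,y)\leq d\}.
\]
To obtain a formula for this, let
\[
A_t(x):=\min_{u(x)<i\leq n-t}\ \max\{v_{i+t},\ x+2(v_{i+t}-v_i)\},
\]
where an empty minimum is $\infty$. Then $\alpha(x,y)\leq t$ if and only if $y\leq A_t(x)$. Hence the maximum above exists, and
\begin{equation}\label{eq:reach}
\reach_\tau(x,d)=\min\{A_{\tau+d}(x),\ v_{u(x)+2\tau+d+1}\}\ \geq\ v_{u(x)+\tau+d+1}.
\end{equation}

\begin{definition}
A \emph{chain} with $j$ steps is a sequence $L=x_0\leq x_1\leq\dots\leq x_j\leq R$. Its cost is $\sum_{i=1}^j\cost_\tau(x_{i-1},x_i)$. For $0\leq\tau\leq M$, $0\leq j\leq k+1$ and $0\leq c\leq C$, let $X^\tau_j[c]$ be the largest endpoint $x_j$ of a chain with $j$ steps and cost at most $c$.
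\end{definition}

\begin{lemma}\label{lem:dp}
We have $X_0^\tau[c]=L$ and
\begin{equation}\label{eq:dp}
X^\tau_j[c']=\max_{0\leq c\leq c'}\reach_\tau\bigl(X^\tau_{j-1}[c],\,c'-c\bigr)\qquad\text{for }j\geq1.
\end{equation}
Moreover, $n-\Gamma_{k,\ell}(V)=\min\{\ell\tau+c: X^\tau_{k+1}[c]=R\}$.
\end{lemma}
\begin{proof}
We use induction on $j$. Each term on the right of~\eqref{eq:dp} is the endpoint of a chain of cost at most $c'$. Conversely, take such a chain, and let $c$ be the cost of its first $j-1$ steps. Then $x_{j-1}\leq X^\tau_{j-1}[c]$, so monotonicity gives $\cost_\tau(X^\tau_{j-1}[c],x_j)\leq c'-c$. This proves~\eqref{eq:dp}.

For any list of numbers $g_i$, the sum of the $\ell$ largest is at most $\ell\tau+\sum_i(g_i-\tau)^+$, with equality if $\tau$ is the $\ell$-th largest. So, by Observation~\ref{obs:gains}, a chain with $k+1$ steps that ends in $R$ and has cost at most $c$ is a strategy with loss at most $\ell\tau+c$. Now take an optimal strategy, let $\tau$ be its $\ell$-th largest gain, and let $c$ be its cost. Its loss equals $\ell\tau+c$ and is at most $C$. Therefore $\tau\leq M$, $c\leq C$ and $X^\tau_{k+1}[c]=R$.
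\end{proof}

\subsection{Computing solutions to subproblems}
Let $W_t(u,r):=\min\{v_{i+t}-v_i: u<i,\ i+t\leq r\}$ for $0\leq u,r\leq n$. For fixed $t$ this is a range-minimum query, which takes constant time after $O(n)$ preprocessing~\cite{bf}. We preprocess all $t\leq2C$.

\begin{lemma}\label{lem:eval}
Given $x$, $u(x)$ and $\tau\leq M$, we can compute $\reach_\tau(x,d)$ for one $d\leq C$ in $O(\log n)$ time, and for all $d\leq C$ in $O(C)$ time. With each result $y$ we also obtain $u(y)$.
\end{lemma}
\begin{proof}
Write $u=u(x)$, $t=\tau+d$ and $\bar r=\min(n,u+2\tau+d)$. Call $r$ \emph{good} if $v_r\leq x+2W_t(u,r)$. The good indices form an initial segment of $u,\dots,n$ that includes $u$. Let $r$ be the largest good index with $r\leq\bar r$. We claim that
\[
\reach_\tau(x,d)=\min\{v_{r+1},\ x+2W_t(u,r)\}.
\]
In the definition of $A_t(x)$, the terms with $i+t\leq r$ have minimum $x+2W_t(u,r)$, because $r$ is good. All other terms are at least $v_{r+1}$. If $r=\bar r$, the claim follows from~\eqref{eq:reach}. Otherwise $r+1$ is not good. If then $v_{r+1}<x+2W_t(u,r)$, the term with $i+t=r+1$ must exist and equal $v_{r+1}$, and the claim follows again.

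We can find $r$ by binary search. Since $W_t$ is non-decreasing in $t$, the index $r$ is non-decreasing in $d$, so one scan of $O(C)$ indices serves all $d$. The result lies in $[v_r,v_{r+1}]$, so its $u$-value is $r$ or the precomputed number $u(v_{r+1})$.
\end{proof}

There are $O(MkC)$ table entries, and each passes its contributions on to the next layer in $O(C)$ time. The total is $O(MkC^2)$, which also covers the $O(nC)$ preprocessing. Tracing back the maxima in~\eqref{eq:dp} yields a strategy. We have proved the following.

\begin{theorem}\label{thm:cubic}
For a sorted multiset $V$ of $n$ voters on a line and $\ell\leq2k$, the value $\Gamma_{k,\ell}(V)$ and an optimal strategy for \PlP can be computed in $O(\ell^2n^3/k^2)$ time. In particular, $O(n^3)$ time suffices for all $k$ and $\ell$.
\end{theorem}

\subsection{Faster algorithms for bounded spread and for small \texorpdfstring{$\ell$}{l}}

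\mypara{Bounded spread.}
The \emph{spread} $\Phi$ of $V$ is $v_n-v_1$ divided by the smallest distance between distinct voters. Fix $\tau$ and $j$, and put $x_c:=X^\tau_{j-1}[c]$ and $s(c):=u(x_c)-c$. By~\eqref{eq:reach},
\begin{equation}\label{eq:sandwich}
v_{s(c)+c'+\tau+1}\ \leq\ \reach_\tau(x_c,c'-c)\ \leq\ v_{s(c)+c'+2\tau+1}.
\end{equation}
For $c'=0,\dots,C$ we keep the indices $c\leq c'$ in a search tree ordered by $s$. We evaluate the terms of~\eqref{eq:dp} in order of non-increasing $s(c)$. We stop as soon as the upper bound~\eqref{eq:sandwich} for the next term does not exceed the best value found.

\begin{lemma}\label{lem:spread}
For fixed $\tau$ and $j$, this procedure evaluates $O(CM\log(2\Phi))$ pairs $(c,c')$.
\end{lemma}
\begin{proof}
A term that attains its upper bound is the last one evaluated for its $c'$. So it suffices to count evaluated pairs that fall short of their upper bound. These exist only for $\tau\geq1$. Let $\pi(c):=c+\max_{c''\leq c}s(c'')$, which is strictly increasing. By~\eqref{eq:sandwich} and the stopping rule, an evaluated pair has $s(c)\geq\max_{c''\leq c'}s(c'')-\tau$. Thus $u:=u(x_c)$ and $z:=s(c)+c'+2\tau+1$ satisfy
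\[
\pi(c)-\tau\leq u\leq\pi(c),\qquad \pi(c')+\tau+1\leq z\leq\pi(c')+2\tau+1 .
\]
Put $t:=\tau+c'-c$, so that $z=u+t+\tau+1$. Put $p:=\pi(c)+\tau$ and $q:=\pi(c')+1$. The pair $(p,q)$ determines $(c,c')$, and only $O(C\tau)$ pairs have $p>q$. So assume $p\leq q$.

If the term falls short, then $A_t(x_c)<v_z$. So some $i>u$ has $i+t<z$ and $2(v_{i+t}-v_i)<v_z-x_c$. Here $i\leq u+\tau\leq p$ and $i+t\geq z-\tau\geq q$. Hence $2(v_q-v_p)<v_{q+2\tau}-v_{p-2\tau}$, and so
\[
v_q-v_{p-2\tau}>\tfrac32(v_q-v_p)\qquad\text{or}\qquad v_{q+2\tau}-v_p>\tfrac32(v_q-v_p).
\]
Fix $q$ and a residue of $p$ modulo $2\tau$. From one solution $p$ of the first inequality to the next smaller one, the distance $v_q-v_p$ increases strictly, and by a factor of at least $3/2$. So there are $O(\log(2\Phi))$ solutions. The second inequality is handled in the same way, with $p$ fixed. This gives $O(C\tau\log(2\Phi))$ pairs.
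\end{proof}

\mypara{At most three points for \PlQ.}
Let $\ell\leq3$, and let $\tau$ be the $\ell$-th largest gain of an optimal strategy. At most two of its intervals have positive cost. So it splits into a prefix and a suffix that have at most one such interval each. Let $Y_j[c]$ be defined like $X_j^\tau[c]$, but for chains with at most one step of positive cost. As in Lemma~\ref{lem:dp},
\[
Y_j[c]=\max\{\reach_\tau(Y_{j-1}[c],0),\ \reach_\tau(Y_{j-1}[0],c)\}.
\]
Let $Y'_j[c]$ be the mirrored quantity, for chains that run leftwards from $R$. If $Y_j[c]\geq Y'_{k+1-j}[c']$, we can truncate the first chain at the endpoint of the second. This gives a strategy with loss at most $\ell\tau+c+c'$, and the optimal loss arises in this way. For each of the $O(MkC)=O(n^2/k)$ triples $(\tau,j,c)$ we find the least such $c'$ by binary search. Together with Lemmas~\ref{lem:eval} and~\ref{lem:spread} we obtain the next theorem.

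\begin{theorem}\label{thm:refine}
For $\ell\leq 2k$, the game can be solved in $O((\ell n^3/k^2)\log n\log(2\Phi))$ time. For $\ell\leq3$ it can be solved in $O((n^2/k)\log n)$ time, whatever the spread.
\end{theorem}

\section{A truly subcubic algorithm for \texorpdfstring{$d=1$}{d=1}}\label{sec:subcubic}
Alman and Vassilevska Williams~\cite[Theorem~2]{av} gave a Las Vegas algorithm for the $(\min,+)$-product of two real $s\times s$ matrices. It takes $O(s^{3-\eps})$ expected time with $\eps=0.002$, and it only adds, subtracts and compares entries. We use it as a black box. In this section $\eta:=\eps/2$, all times are expected times, and $\tO$ hides polylogarithmic factors. We preprocess $W_t$ for all $t$, in $O(n^2)$ time.

\subsection{Filtered products}
Let $E$ and $F$ be matrices over $\Reals\cup\{-\infty\}$, and let $\kappa$ and $\kappa'$ be matrices of \emph{keys}. Their \emph{filtered product} has the entries
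\[
\max\{E[i,h]+F[h,j]\ :\ \kappa[i,h]\geq\kappa'[i,j]\}.
\]
The next lemma combines two known devices: bucketing by rank~\cite{vwy}, and the reduction of convolutions to matrix products~\cite{bremner}.

\begin{lemma}\label{lem:filter}
\emph{(i)} A filtered product of $s\times s$ matrices takes $\tO(s^{3-\eta})$ time.
\emph{(ii)} Let $c$ and $c'$ each range over $O(b)$ consecutive integers. Given sequences $\varphi,\lambda$ and keys $\kappa_c,\kappa'_{c'}$, all the values $\max\{\varphi_c+\lambda_{c'-c}:\kappa_c\geq\kappa'_{c'}\}$ can be found in $\tO(b^{2-\eta/2})$ time.
\end{lemma}
\begin{proof}
(i) Sort each row of $E$ by key and cut it into $\lceil s^\eta\rceil$ buckets of nearly equal size. For each bucket number, compute the $(\max,+)$-product of $F$ with the matrix that keeps only that bucket of each row. A large negative number stands in for $-\infty$. For an output entry, the admissible indices $h$ consist of whole buckets and part of one more, which we scan. The time is $\tO(s^{\eta}s^{3-\eps}+s^{3-\eta})$.

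(ii) Shift both ranges to start at $0$, and let $s=\lceil\sqrt b\rceil$. Write $c'=is+j$ with $0\leq j<s$, and $c=is-h$. Put $E[i,h]=\varphi_{is-h}$ and $F[h,j]=\lambda_{j+h}$, with $-\infty$ where undefined. This is a filtered product of dimensions $O(s)\times O(b)\times s$, which splits into $O(s)$ square ones.
\end{proof}

\subsection{Testing many subproblems at once}
A \emph{row} consists of a threshold $\tau\leq n$, \emph{sources} $x_c$ and \emph{targets} $y_{c'}$. Sources and targets are non-decreasing sequences in $[L,R]$. Each is indexed by a range of consecutive integers in $[0,n]$, and the source indices precede the target indices. Source $c$ \emph{beats} target $c'$ if $\reach_\tau(x_c,c'-c)>y_{c'}$. We want to find the beaten targets in $O(n)$ rows at once.

Targets equal to $R$ are never beaten, so we discard them. Write $x=x_c$, $y=y_{c'}$ and $t=\tau+c'-c$. By~\eqref{eq:reach}, $c$ beats $c'$ if and only if
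\begin{align}
y-x&<2W_t(u(x),u(y))\qquad\text{and}\label{eq:a}\\
u(x)-c&\geq u(y)-c'-2\tau .\label{eq:b}
\end{align}
So a single pair can be tested in constant time. Condition~\eqref{eq:b} compares a key of the source with a key of the target, and it will be the filter in every product. For~\eqref{eq:a} we use the following description, which is essentially the gain map of~\cite{bkm}.

\begin{lemma}\label{lem:pieces}
For each $t$, the $x$-axis can be cut into $\tO(n)$ pieces, closed on the left and open on the right, such that on each piece~\eqref{eq:a} has the form $y<x+\lambda$ or $y<\lambda$ for a constant $\lambda$. Likewise, the $y$-axis can be cut into $\tO(n)$ such pieces on which it has the form $y<x+\lambda$ or $x\geq\lambda$. The pieces can be computed in $\tO(n)$ time.
\end{lemma}
\begin{proof}
Let $w_i=v_{i+t}-v_i$. Condition~\eqref{eq:a} fails if and only if some $i$ has $x<v_i$, $y\geq v_{i+t}$ and $y\geq x+2w_i$. As a condition on $y$, index $i$ excludes $y\geq v_{i+t}$ when $x<v_{i+t}-2w_i$, and it excludes $y\geq x+2w_i$ when $v_{i+t}-2w_i\leq x<v_i$. So we need the lower envelope of at most $2n$ segments and rays with slopes $0$ and $1$. It has $\tO(n)$ pieces and can be built in $\tO(n)$ time~\cite{sa}.

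As a condition on $x$, index $i$ excludes $x\leq y-2w_i$ when $v_{i+t}\leq y<v_i+2w_i$, and it excludes $x<v_i$ when $y\geq v_i+2w_i$. Here we take the upper envelope. In a tie the segment of slope $1$ gives the stronger condition, and it is also the higher one immediately to the right. So the pieces are closed on the left. Where nothing is excluded, we write the condition as $y<R$ or $x\geq L$, respectively.
\end{proof}

\begin{lemma}\label{lem:batch}
The beaten targets of $O(n)$ rows can be found in $\tO(n^{3-\eta^2/24})$ time.
\end{lemma}
\begin{proof}
Let $b:=\lceil n^{\eta/12}\rceil$ and $q:=b^4$. Over all $t$, the pieces of Lemma~\ref{lem:pieces} have $\tO(n^2)$ endpoints in $[L,R]$; for $t\geq n$ there are none. Form a grid $g_0<\dots<g_S$ from every $\lceil n/b\rceil$-th of these endpoints in sorted order, the voters, $L$, $R$, and one point beyond $R$. We call the intervals $[g_a,g_{a+1})$ \emph{slabs}. Then $S=\tO(nb)$, and $u$ is constant on each slab. For each slab, all but at most $n/b$ values of $t$ are \emph{regular}, which means that the slab lies in a single piece on both axes. We tabulate the corresponding forms of~\eqref{eq:a} in $\tO(n^2b)$ time.

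In a given row, the sources in one slab have consecutive indices. Call them \emph{heavy} if there are at least $b$ of them and \emph{light} otherwise, and do the same for targets. We distinguish three kinds of pairs.

\emph{Pairs with a heavy source or a heavy target.}
Cut the heavy sources of each slab into chunks of $b$ to $2b$ consecutive indices. A row has $O(n/b)$ chunks. For one chunk, $O(n)$ pairs have an irregular $t$, and we test these directly. For the regular values, we treat the two forms of~\eqref{eq:a} separately, setting $\lambda_t=-\infty$ for all other $t$. For each target we need the maximum of $x_c+\lambda_t$, or of $\lambda_t$, over the sources of the chunk that satisfy~\eqref{eq:b}. We cut the targets into $O(n/b)$ groups of at most $b$ and apply Lemma~\ref{lem:filter}(ii) to each group. Heavy targets are handled in the same way, with the pieces of the $y$-axis; here we maximize $x_c+\lambda_t$ or $x_c-\lambda_t$. Over all rows this takes $\tO(n^3b^{-\eta/2})$ time.

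\emph{Light pairs in thick cells.}
Let $\theta(x,y)\in[0,n]$ be the least $t\geq0$ for which~\eqref{eq:a} holds; it then holds for all larger $t$. The function $\theta$ is non-increasing in $x$ and non-decreasing in $y$. A \emph{cell} is a product $[g_a,g_{a+1})\times[g_{a'},g_{a'+1})$ of two slabs. On this cell $\theta$ lies between
\[
\theta^-:=\theta(g_{a+1},g_{a'})\qquad\text{and}\qquad\theta^+:=\theta(g_a,g_{a'+1}).
\]
We compute these numbers for all cells by binary search, in $\tO(S^2)$ time. Over the cells with a fixed sum $a+a'$, the differences $\theta^+-\theta^-$ telescope to at most $n$. Call a cell \emph{thick} if $\theta^+-\theta^-\geq q$, and \emph{thin} otherwise. There are at most $2Sn/q$ thick cells. Each holds fewer than $b^2$ light pairs per row, and we test these directly. This takes $O(n\cdot b^2\cdot Sn/q)=\tO(n^3/b)$ time.

\emph{Light pairs in thin cells.}
Fix residues $\gamma,\gamma'$ modulo $q$. We consider only light sources with $c\equiv\gamma$ and light targets with $\tau+c'\equiv\gamma'$. In each row, a slab holds at most one of each. For a thin cell, let $\hat t$ be the integer in $(\theta^+-q,\theta^+]$ that is congruent to $\gamma'-\gamma$. Let $w:=\min\{2W_{\hat t}(u(g_a),u(g_{a'})),\,R-L\}$, or $w:=0$ if $\hat t<0$. Neither number depends on the row.

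A pair in this cell has $t\equiv\hat t$. If $t>\hat t$, then $t>\theta^+$ and~\eqref{eq:a} holds. If $t<\hat t$, then $t\leq\theta^+-q<\theta^-$ and~\eqref{eq:a} fails. If $t=\hat t$, then~\eqref{eq:a} is equivalent to $x+w>y$. With $\Lambda:=3(R-L)>|x+w-y|$, the three cases together say that~\eqref{eq:a} is equivalent to
\[
(x-\Lambda c)+(w-\Lambda\hat t)\ >\ y-\Lambda(\tau+c').
\]
The first bracket depends only on the row and the source slab, and the second only on the cell. The right-hand side depends only on the row and the target slab. So one filtered product of dimensions $O(n)\times S\times S$ settles all these pairs; missing sources and thick cells get the entry $-\infty$. The $q^2$ choices of residues take $\tO(b^{11}n^{3-\eta})=\tO(n^3/b)$ time.

The first kind of pair dominates, and $n^3b^{-\eta/2}\leq n^{3-\eta^2/24}$.
\end{proof}

\subsection{The algorithm}
Each pair $(\tau,j)$ with $j\geq 1$ in~\eqref{eq:dp} gives a row, and there are $(M+1)(k+1)\leq2n$ of them. The rows depend on one another, so we fill the table in order of cost rather than in order of $j$. Cut $\{0,\dots,C\}$ into at most $K:=\lceil n^{\eta^2/72}\rceil$ consecutive blocks of size $O(n/K)$. Suppose that all entries in the blocks before a block $B'$ are known. We fill $B'$ as follows, using Chan's randomized technique~\cite{chan} to turn tests into maxima.
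\begin{enumerate}
\item Give all entries $X^\tau_j[c']$ with $c'\in B'$ the tentative value $L$.
\item Go through the earlier blocks $B$ in random order. For each $B$, apply Lemma~\ref{lem:batch} with sources $X^\tau_{j-1}[c]$, $c\in B$, and with the tentative values as targets. Replace each beaten target by the maximum of the terms of~\eqref{eq:dp} with $c\in B$, evaluating these one by one.
\item For $j=1,\dots,k+1$ in this order, and all $\tau$, include the terms of~\eqref{eq:dp} with $c,c'\in B'$, again evaluating them one by one.
\end{enumerate}
In Step~2 a tentative value is always the maximum of $L$ and the terms from the blocks seen so far. It is therefore non-decreasing in $c'$, as Lemma~\ref{lem:batch} requires. After Step~3 the block is correct, by induction on $j$.

An entry is beaten at the $i$-th block of the random order with probability at most $1/i$. So it is replaced $O(\log n)$ times in expectation, in $\tO(n/K)$ time each. Over all blocks, the replacements and Step~3 take $\tO(n^3/K)$ time. Lemma~\ref{lem:batch} is applied at most $K^2$ times. The total is $\tO(n^{3-\eta^2/72})$, and $\eta^2/72>10^{-8}$.

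\begin{theorem}\label{thm:subcubic}
There is a Las Vegas algorithm that computes $\Gamma_{k,\ell}(V)$ and an optimal strategy for \PlP in $O(n^{3-10^{-8}})$ expected time, for every multiset $V$ of $n$ real numbers and all $k$ and $\ell$.
\end{theorem}

\section{Clique-hardness for \texorpdfstring{$d=1$}{d=1}}\label{sec:hard}
As usual~\cite{np}, we split a $3r$-clique into three groups of $r$ vertices. Two groups will be encoded in positions of \PlP's points, and the third in the threshold $\tau$. We pass through an intermediate problem.

An instance of \Ladder consists of integers $N,D\geq2$ and sets $F_h(a)\subseteq\{1,\dots,D-1\}$ for $1\leq h\leq10$ and $1\leq a\leq2N$. A \emph{solution} is a sequence of integers $1=\sigma_0\leq\sigma_1\leq\dots\leq\sigma_5=N$ such that $\sigma_2-\sigma_1=\sigma_4-\sigma_3$ and
\[
F_{2j-1}(2\sigma_{j-1})\subseteq F_{2j}(\sigma_{j-1}+\sigma_j)\qquad\text{for }j=1,\dots,5 .
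\]

\begin{lemma}\label{lem:ladder}
Fix $r\geq2$. From a graph with $\nu$ vertices we can build, in $O(\nu^{r+2})$ time, an instance of \Ladder that has a solution if and only if the graph has a $3r$-clique. The numbers $N=\Theta(\nu^r)$ and $D=\Theta(\nu^2)$ depend only on $\nu$ and $r$.
\end{lemma}
\begin{proof}
Name the vertices $0,\dots,\nu-1$. We write numbers with $r$ digits in radix $8\nu+1$, and $a[i]$ denotes the $i$-th digit of $a$. Let $N$ have all digits equal to $4\nu$. Identify $\{1,\dots,D-1\}$ with the tuples $(i,i',p,p')$, where $1\leq i<i'\leq r$ and $p,p'$ are digits. Define
\[
\phi_2(p,d):=(d-\nu,\ d-p),\quad \phi_3(p,d):=(p-\nu,\ d-2\nu),\quad \phi_4(p,d):=(p-2\nu,\ d-p).
\]
For $j\in\{2,3,4\}$, put $(i,i',p,p')$ in $F_{2j-1}(2\sigma)$ if $\sigma[i]=p$ and $\sigma[i']=p'$. Put it in $F_{2j}(a)$ if the four numbers in $\phi_j(p,a[i]-p)$ and $\phi_j(p',a[i']-p')$ are the vertices of a $4$-clique. All other sets are empty.

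Suppose that $x_i,y_i,z_i$, for $1\leq i\leq r$, form a $3r$-clique. Let $\sigma_1,\dots,\sigma_4$ have the digits $\nu+x_i-y_i$, $\nu+x_i$, $2\nu+z_i$ and $2\nu+z_i+y_i$, respectively. The sums $\sigma_{j-1}+\sigma_j$ have no carries. For $j=2,3,4$ the pair $\phi_j(\sigma_{j-1}[i],\sigma_j[i])$ is $(x_i,y_i)$, $(x_i,z_i)$ and $(z_i,y_i)$. So we have a solution.

Conversely, take a solution and $j\in\{2,3,4\}$. Put $d_i:=(\sigma_{j-1}+\sigma_j)[i]-\sigma_{j-1}[i]$. By the $j$-th inclusion, the $r$ pairs $\phi_j(\sigma_{j-1}[i],d_i)$ form a $2r$-clique. In particular $0\leq d_i<4\nu$, so the $d_i$ are the digits of $\sigma_j$. Hence the three cliques consist of pairs $(x_i,y_i)$, $(x_i,z_i)$ and $(z_i,y'_i)$, where $y$ and $y'$ are the digit sequences of $\sigma_2-\sigma_1$ and $\sigma_4-\sigma_3$. These are equal, so the graph has a $3r$-clique.
\end{proof}

\mypara{The gadget.}
Given an instance of \Ladder, let
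\[
B:=2N,\quad Z:=BD,\quad U:=100N,\quad s:=10NU,\quad H:=60Z,\quad T:=H+7Z .
\]
For $0\leq j\leq5$ and $1\leq\sigma\leq N$ define
\[
\xi_j(\sigma):=(2j+1)s-U/2-2\sigma(U+2j),
\]
which lies strictly between $2js$ and $(2j+1)s$. The gadget lies between $x_0:=\xi_0(1)$ and $x_5:=\xi_5(N)$, so its length is
\begin{equation}\label{eq:length}
x_5-x_0=10s-2U(N-1)-20N .
\end{equation}
It consists of the following voters.
\begin{description}
\item[Bases.] For $1\leq h\leq10$, \emph{base} $h$ is the point $hs$. Even bases have multiplicity $H$. Base $2j-1$ has multiplicity $H_j$, where $H_1=H_3=H_5=T$ and $H_2=H_4=H+5Z$.
\item[Ramps.] \emph{Ramp} $h$ lies between $(h-1)s$ and $hs$. It has \emph{blocks} $a=1,\dots,B$, numbered from right to left. Block $a$ consists of the $D$ locations
\[
z_h(a,i):=hs-a(U+h)+\frac{2i+\chi_h(a,i)}{2D},\qquad 0\leq i<D,
\]
where $\chi_h(a,i)$ is $1$ if $i\in F_h(a)$ and $0$ otherwise. The locations of ramps $2j-1$ and $2j$ have multiplicity $\mu_j$, where $\mu_1=\mu_3=\mu_5=1$ and $\mu_2=\mu_4=2$. Of ramp~$1$ we keep only blocks $1$ and $2$, which are the ones to the right of $x_0$.
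\end{description}
For $e\geq0$ put
\[
f_j(e):=H_j+\mu_jD(B-e),\qquad w_j(\sigma,e):=s-e(U+2j)-2\sigma,
\]
and let $\Psi:=4H+31Z-D(N-1)$. Note that $4H+30Z<\Psi<4H+31Z<5H$.

\begin{observation}\label{obs:gadget}
Let $1\leq j\leq5$ and $1\leq\sigma\leq\sigma+e\leq N$.
\begin{enumerate}
\item[(a)] If $x$ is within distance $20N$ of $(2j-1)s-U/2-2\sigma U$, then the blocks of ramp $2j-1$ to the right of $x$ are those with $a\leq2\sigma$. This applies to $x=\xi_{j-1}(\sigma)$.
\item[(b)] For each block $a\leq2\sigma$ of ramp $2j-1$, the window from $z_{2j-1}(a,i)$ to $z_{2j}(a+e,i)$ contains base $2j-1$ and exactly $(B-e)D+1$ ramp locations. It has more than $f_j(e)$ voters, and its width is
\[
w_j(\sigma,e)+(2\sigma-a)+\frac{\chi_{2j}(a+e,i)-\chi_{2j-1}(a,i)}{2D}.
\]
\item[(c)] $\xi_j(\sigma+e)-\xi_{j-1}(\sigma)=2w_j(\sigma,e)$.
\item[(d)] $f_1(e_1)+f_3(e_3)+f_5(e_5)+f_2(e)=4H+31Z-D(e_1+e_3+e_5+2e)$ for all $e_1,e_3,e_5$.
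\end{enumerate}
\end{observation}
\begin{proof}
For (a), block $a$ of ramp $h$ is within distance $20N$ of $hs-aU$, and $U/2>40N$. For (b), the window has $aD-i$ locations of ramp $2j-1$ and $(B-a-e)D+i+1$ locations of ramp $2j$. The rest follows by substitution.
\end{proof}

\begin{lemma}\label{lem:yes}
Suppose \PlP occupies $x_0$ and $x_5$. With five more points he can make all gains in the gadget at most $H+5Z$. If the instance has a solution, then with four more points he can bound three gains by numbers $f_1,f_3,f_5\geq T$ and all other gains by a number $f_2\in[H+5Z,T]$, where $f_1+f_3+f_5+f_2=\Psi$.
\end{lemma}
\begin{proof}
With five points he occupies the odd bases. Every interval then holds at most $H+3Z$ voters.

Given a solution, he plays $x_j:=\xi_j(\sigma_j)$ for $j=1,\dots,4$. Put $e_j:=\sigma_j-\sigma_{j-1}$ and $w_j:=w_j(\sigma_{j-1},e_j)$. The interval $(x_{j-1},x_j)$ has length $2w_j<2s$. It contains bases $2j-1$ and $2j$ and at most $5Z$ ramp voters. Its $\alpha$-gain is at least $H_j$, so its $\beta$-gain is at most $H+5Z$.

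We claim that its $\alpha$-gain is at most $f_j(e_j)$. Consider a window in the interval, of width less than $w_j$. If it misses base $2j-1$, it has at most $H+5Z\leq f_j(e_j)$ voters. Otherwise it ends before base $2j$, and we must show that it has at most $(B-e_j)D$ ramp locations. Suppose it has more. If it starts at $z_{2j-1}(a,i)$, then $a\leq2\sigma_{j-1}$, and it contains the window of Observation~\ref{obs:gadget}(b). That window has width at least $w_j$: this is clear for $a<2\sigma_{j-1}$, and for $a=2\sigma_{j-1}$ it follows from the $j$-th inclusion. If it starts at the base, then $e_j\geq1$ and it contains $z_{2j}(e_j,0)$, so its width is at least $s-e_j(U+2j)>w_j$. Both cases are contradictions.

The numbers $f_j:=f_j(e_j)$ are as required, by Observation~\ref{obs:gadget}(d) and because $e_2=e_4$.
\end{proof}

\begin{lemma}\label{lem:no}
Suppose that the instance has no solution, and that \PlP has at most $5-\delta$ points in $(x_0,x_5)$, where $1\leq\delta\leq5$. Then \PlQ can win at least $\delta T$ voters of the gadget with $\delta$ points, and more than $\Psi+(\delta-1)T$ with $\delta+3$ points.
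\end{lemma}
\begin{proof}
Adding points to $P$ does not help \PlQ. So we assume that $P$ contains $x_0$, $x_5$ and exactly $5-\delta$ points between them.

Suppose first that one of the resulting intervals is longer than $2s$. By~\eqref{eq:length} this always happens if $\delta\geq2$. The interval contains two consecutive bases, and \PlQ wins both with one point. At least $5+\delta$ bases are unoccupied, and she can win any of them by playing on it. So $p\leq\delta+4$ points win at least $(p+1)H$ voters. As $H=60Z$, we have $(\delta+1)H\geq\delta T$ and $(\delta+4)H>\Psi+(\delta-1)T$.

Now let $\delta=1$, let the points be $x_0<x_1<\dots<x_5$, and assume that all lengths $\lambda_j:=x_j-x_{j-1}$ are at most $2s$. Comparing $x_j$ with $x_0$ and with $x_5$ gives $2js<x_j<(2j+1)s$. So the $j$-th interval contains base $2j-1$ and all of ramp $2j$. Let $\alpha_j$ be its $\alpha$-gain, and put
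\[
e_j:=\left\lfloor\frac{2s-\lambda_j}{2U}\right\rfloor\geq0 .
\]
By~\eqref{eq:length}, $\sum_je_j\leq N-1$. The window from base $2j-1$ to the right end of block $e_j+1$ of ramp $2j$ has width less than $s-(e_j+1)U<\lambda_j/2$. Hence $\alpha_j\geq f_j(e_j)$. In particular, one point wins at least $T$ voters. By Observation~\ref{obs:gadget}(d), four points win at least
\[
\alpha_1+\alpha_3+\alpha_5+\max(\alpha_2,\alpha_4)\ \geq\ 4H+31Z-D\bigl(e_1+e_3+e_5+2\min(e_2,e_4)\bigr)\ \geq\ \Psi .
\]
It remains to rule out equality throughout. Equality forces $\sum_je_j=N-1$, $e_2=e_4$, and $\alpha_j=f_j(e_j)$ for all $j$. Put $\sigma_j:=1+e_1+\dots+e_j$. The numbers $2s-2Ue_j-\lambda_j$ are non-negative, and by~\eqref{eq:length} they sum to $20N$. So Observation~\ref{obs:gadget}(a) applies to $x_{j-1}$ with $\sigma=\sigma_{j-1}$, and block $2\sigma_{j-1}$ of ramp $2j-1$ lies in the $j$-th interval.

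The windows of Observation~\ref{obs:gadget}(b) that start in this block have more than $\alpha_j$ voters. Their widths are thus at least $\lambda_j/2$. This means that, for all $i$,
\begin{equation}\label{eq:tight}
\lambda_j\ \leq\ 2w_j(\sigma_{j-1},e_j)+\frac{\chi_{2j}(\sigma_{j-1}+\sigma_j,i)-\chi_{2j-1}(2\sigma_{j-1},i)}{D}.
\end{equation}
For $i=0$ the fraction vanishes, so $\lambda_j\leq2w_j(\sigma_{j-1},e_j)$. By Observation~\ref{obs:gadget}(c), both sides of this inequality sum to $x_5-x_0$, so it is an equality for every $j$. Hence the fraction in~\eqref{eq:tight} is never negative. All five inclusions therefore hold and $\sigma$ is a solution, a contradiction.
\end{proof}

\mypara{Combining gadgets.}
Let $\ell\geq4$, $Y:=\lfloor\ell/2\rfloor-2$, $G\geq1$ and $k\geq6G+Y$. Take $G$ instances of \Ladder with the same $N$ and $D$, and place their gadgets end to end. We add two kinds of voters.
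\begin{description}
\item[Anchors.] An \emph{anchor} is a point of multiplicity at least $5H$; unless stated otherwise we use exactly $5H$. We put anchors on the $G+1$ endpoints of the gadgets, and $k-6G-Y$ more to their right.
\item[Decoys.] A \emph{decoy} is a point of multiplicity $T$. To the right of all anchors we put $Y$ \emph{triples} of decoys. The points of a triple have spacing $1$, and the centers of the triples have spacing $10$. If $\ell$ is odd, we put a single decoy to the left of everything.
\end{description}
Thus $k$ is the number of anchors plus $5G+Y-1$, and there are $\Theta(kZ)$ voters. Let $\Psi^*:=\Psi+(\ell-4)T$.

\begin{lemma}\label{lem:combine}
\PlP has a strategy with loss at most $\Psi^*$ if and only if one of the $G$ instances has a solution.
\end{lemma}
\begin{proof}
Suppose one instance has a solution. Then \PlP occupies all anchors and the centers of the triples. Following Lemma~\ref{lem:yes}, he plays four points in the gadget of that instance and five in every other gadget. No point of \PlQ can win two of the remaining decoys, so these give exactly $\ell-4$ gains of value $T$. The $\ell$ largest gains sum to at most $f_1+f_3+f_5+(\ell-4)T+f_2=\Psi^*$.

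Now suppose that no instance has a solution, and let $P$ be arbitrary. We count \emph{prizes} for \PlQ. An unoccupied anchor is one prize, and so is the single decoy if it is unoccupied. A gadget with $i<5$ points of $P$ in its interior gives $5-i$ prizes. A triple with $i<3$ points of $P$ in its convex hull gives $3-i$ prizes. These regions are disjoint, so there are at least $2Y+(\ell\bmod2)+1=\ell-3$ prizes. By spending one point per prize, \PlQ can win at least $T$ voters per prize, for any selection of prizes. For gadgets this is Lemma~\ref{lem:no}.

If some prize belongs to an anchor or a gadget, she selects $\ell-3$ prizes including that one, and spends her three spare points there. By Lemma~\ref{lem:no}, or because $5H>\Psi$, she wins more than $\Psi^*$ voters.

Otherwise all prizes belong to decoys, and their number is $\ell-4+p$ with $p\geq1$. She can collect all of them with at most $\ell-4$ points, because two points win a whole triple whose hull avoids $P$. All anchors are occupied, so \PlP has at most $5G-1+p$ points inside the gadgets. Hence at least $6-p$ bases are unoccupied. With her other four points she takes $(5-p)^+$ of them. She wins at least $(\ell-4)T+5H>\Psi^*$ voters.
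\end{proof}

For $G=1$, $k=18$ and $\ell=28$ there are at most $20H+45Z+36T$ voters, which is less than $2\Psi^*=2\Psi+48T$. We can then enlarge an anchor until $n=2\Psi^*$, so that Lemma~\ref{lem:combine} speaks about the winner of the game. In all cases, scaling by $2D$ makes the coordinates integers of polynomial size. With Lemma~\ref{lem:ladder} we get the following.

\begin{theorem}\label{thm:hard}
Fix $r\geq2$, and let $\ell\geq4$, $G\geq1$ and $k\geq6G+\lfloor\ell/2\rfloor-2$. From $G$ graphs with $\nu$ vertices each we can construct, in $O(n)$ time, a multiset $V$ of $n=\Theta(k\nu^{r+2})$ integers of size $n^{O(1)}$ and a number $\gamma$, such that $\Gamma_{k,\ell}(V)\geq\gamma$ if and only if one of the graphs has a $3r$-clique. For $G=1$ and $(k,\ell)=(18,28)$ we can take $\gamma=n/2$.
\end{theorem}

The \emph{combinatorial clique hypothesis}~\cite{abv} states that for no $p\geq3$ and $\eps>0$ can a combinatorial algorithm detect a $p$-clique in $O(\nu^{p-\eps})$ time. The word ``combinatorial'' is informal, and excludes algebraic tools such as fast matrix multiplication. Our reduction and the algorithms of Section~\ref{sec:cubic} are combinatorial.

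\begin{corollary}\label{cor:hard}
Assume the combinatorial clique hypothesis, and fix $\ell\geq4$, $\eps>0$ and $\kappa\in[0,1)$. No combinatorial algorithm computes $\Gamma_{k,\ell}(V)$ in $O(n^{3-\eps}/k^2)$ time, even if $k=\Theta(n^\kappa)$. For $\kappa=0$ this holds for every fixed $k\geq4+\lfloor\ell/2\rfloor$. Moreover, no combinatorial algorithm decides the winner for $(k,\ell)=(18,28)$ in $O(n^{3-\eps})$ time.
\end{corollary}
\begin{proof}
Choose $r\geq\max(2,8/\eps)$, and put $\rho:=\kappa(r+2)/(1-\kappa)$ and $p:=3r+\lfloor\rho\rfloor$. Given a graph, form one graph for each $\lfloor\rho\rfloor$-clique, by keeping only the edges within its common neighborhood. The given graph has a $p$-clique if and only if one of these has a $3r$-clique. Pad the list with edgeless graphs to $G=\lceil\nu^\rho\rceil$, and apply Theorem~\ref{thm:hard} with $k=\Theta(G)$. Then $n=\Theta(\nu^{\rho+r+2})$ and $k=\Theta(n^\kappa)$. Both the construction time and $n^{3-\eps}/k^2=O(\nu^{\rho+3r+6-\eps r})$ are $O(\nu^{p-1})$, which contradicts the hypothesis.
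\end{proof}

\paragraph{{\rm\emph{Remark.}}}
The reduction also gives an unconditional bound in a restricted model. Take $G=1$, fix the bits $\chi_h$ with $h\notin\{4,6,8\}$ as in Lemma~\ref{lem:ladder}, and treat the other bits as inputs. Whether \PlP can keep his loss at most $\Psi^*$ is a monotone Boolean function of these inputs, by Lemma~\ref{lem:combine}. In the reduction, each input is a constant or a conjunction of six edge variables. For fixed $p$, monotone circuits that detect $p$-cliques have $\Omega((\nu/\log\nu)^p)$ gates~\cite{ab}. So monotone circuits for this function have $n^{3r/(r+2)-o(1)}$ or more gates, and this exponent tends to $3$.

\section{Concluding remarks}
The one-round discrete Voronoi game on a line has a simple cubic algorithm. Under the combinatorial clique hypothesis its exponent is optimal among combinatorial algorithms as soon as $\ell\geq4$, whereas $\ell\leq3$ is near-quadratic. With fast $(\min,+)$-products the game is truly subcubic.

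Two gaps remain. First, when $\ell$ grows with $n$ we do not know the right dependence on $\ell$. The reduction yields $n^3/k^2$, while our upper bounds are larger by a factor $\ell^2$ in general and by $\ell\log^2n$ for polynomial spread. Second, we do not know the true exponent for unrestricted algorithms. We claim no lower bound for them, since algebraic methods have recently refuted several hardness hypotheses~\cite{av,fischer}, and we have not tried to optimize the saving in Theorem~\ref{thm:subcubic}. By Theorem~\ref{thm:hard}, a near-quadratic algorithm for $k=6$ and $\ell=4$ would detect $3r$-cliques in $\nu^{2r+O(1)}$ time.

\end{document}
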